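\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The joint adelic image of almost all elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint adelic Galois image of every tuple, of any length, drawn from a set of elliptic curves over $\Q$ of density one. Apart from roots of unity, all entanglement comes from twelfth roots of the discriminants. It follows that there is a set of density one in which every pair is a Serre pair, but none in which every quadruple is a Serre tuple. We also show that, up to twist, exactly $X^{2/3+o(1)}$ curves of height at most $X$ are congruent modulo some prime to another such curve.
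\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E/\Q$, the action of $\Gal(\Qbar/\Q)$ on the torsion points of $E$ gives a representation
\[ \rho_E\colon \Gal(\Qbar/\Q)\longrightarrow \GL_2(\Zhat). \]
Write $G_E$ for its image and $K_E$ for the field generated by the torsion points. Serre \cite{Serre} showed that $G_E$ has finite index when $E$ has no complex multiplication, and that the index is never $1$. When it is $2$, one calls $E$ a \emph{Serre curve}. Building on work of Duke \cite{Duke}, Jones \cite{JonesSerre} proved that almost all elliptic curves have this property.

Given $k$ curves $E_1,\dots,E_k$, let $G_{E_1,\dots,E_k}$ be the image of $\rho_{E_1}\times\dots\times\rho_{E_k}$. The Weil pairing places it inside
\[ D_k\coloneqq\{(g_1,\dots,g_k)\in\GL_2(\Zhat)^k:\det g_1=\dots=\det g_k\}. \]
The curves form a \emph{Serre tuple} if the index takes its least possible value, $2^k$. Jones \cite{JonesPairs} showed that, for fixed $k$, almost all $k$-tuples are Serre tuples. This is a count of tuples, and it leaves room for every curve to be entangled with many others of similar height. Daniels, Hatley and Ricci \cite{DHR} constructed infinite sequences of curves in which \emph{every} tuple is a Serre tuple. Their curves lie in a one-parameter family, which has density zero.

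These results leave two questions open. Can such a set of curves have density one? And what is the Galois group of the field generated by the torsion of almost all elliptic curves at once? We answer both.

Since $K_E$ contains $\Qab$, it is unchanged by quadratic twists, so we take one curve from each twist class. Let $\cE$ be the set of elliptic curves
\[ y^2=x^3+Ax+B,\qquad A,B\in\Z,\quad A\neq0,\quad B>0, \]
such that no prime $p$ has $p^2\mid A$ and $p^3\mid B$. Every rational number other than $0$ and $1728$ is the $j$-invariant of exactly one member of $\cE$. Put $H(E)\coloneqq\max(|A|^3,B^2)$ and $\cE(X)\coloneqq\{E\in\cE:H(E)\le X\}$. M\"obius inversion gives
\begin{equation}\label{E:count}
\#\cE(X)=\frac{2}{\zeta(5)}X^{5/6}+O(X^{1/2}).
\end{equation}
Let $\Delta_E$ be the discriminant of the equation above. Let $S$ be the closed commutator subgroup of $\SL_2(\Zhat)$, which has index $12$. Our main result is the following.

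\begin{theorem}\label{T:main}
There is a set $\cG\subseteq\cE$ with $\#(\cE(X)\setminus\cG)\ll_\eps X^{7/9+\eps}$ such that the following hold for every $k\geq1$ and all distinct $E_1,\dots,E_k\in\cG$.
\begin{enumerate}
\item The group $G_{E_1,\dots,E_k}$ contains $S^k$, and the fixed field of $S^k$ is $\Qab(\Delta_{E_1}^{1/12},\dots,\Delta_{E_k}^{1/12})$.
\item For $m\in\{2,3\}$, let $r_m$ be the dimension of the span of $|\Delta_{E_1}|,\dots,|\Delta_{E_k}|$ in $\Q^\times/\Q^{\times m}$. Then
\[ [D_k:G_{E_1,\dots,E_k}]=\frac{12^k}{2^{r_2}3^{r_3}}. \]
\item If $k\le2$, then $(E_1,\dots,E_k)$ is a Serre tuple.
\end{enumerate}
\end{theorem}

The set $\cG$ does not depend on $k$. Passing to the limit, we see that the compositum of all $K_E$ with $E\in\cG$ has Galois group $\prod_{E\in\cG}S$ over $\Qab(\Delta_E^{1/12}:E\in\cG)$. The entanglement among the radicals cannot be removed by discarding a set of density zero.

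\begin{theorem}\label{T:four}
Let $k\geq4$. If every $k$ distinct members of a set $\mathcal{S}\subseteq\cE$ form a Serre tuple, then $\mathcal{S}$ has upper density less than $0.68$ in $\cE$.
\end{theorem}

The proof of Theorem \ref{T:main} requires control of congruences between curves, and here we obtain the optimal exponent. Say that $E$ and $E'$ are \emph{linked at a prime $\ell$} if $E'[\ell]\cong E[\ell]\otimes\chi$ for a character $\chi$ with values in $\{\pm1\}$.

\begin{theorem}\label{T:linked}
Let $N(X)$ be the number of curves in $\cE(X)$ that are linked, at some prime, to another curve in $\cE(X)$. For large $X$,
\[ X^{2/3}\ll N(X)\ll_\eps X^{2/3+\eps}. \]
The lower bound is attained by disjoint pairs with $E[2]\cong E'[2]$.
\end{theorem}

The Frey--Mazur conjecture predicts that non-isogenous curves are never congruent modulo a large prime; see \cite{BT,Sajadi} for results over function fields. It gives no information about small primes. In fact, for $\ell=3$ and $\ell=5$ every curve is congruent to infinitely many others \cite{RS}. Our argument is unconditional and treats all primes in the same way. Its main step is a determinant in the torsion points of two linked curves, which is too divisible to be nonzero unless the discriminants are atypical.

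We do not know whether a set of density one can have all of its triples Serre. Nor do we claim that the exponent $7/9$ is optimal. By Theorem \ref{T:linked}, the best exponent in Theorem \ref{T:main} lies between $2/3$ and $7/9$.

Section \ref{S:group} contains the group theory. In Section \ref{S:count} we prove the upper bound in Theorem \ref{T:linked} and deduce Theorem \ref{T:main}. Section \ref{S:app} applies this to composita of division fields. In Section \ref{S:examples} we produce the entangled curves needed for Theorem \ref{T:four} and for the lower bound in Theorem \ref{T:linked}.

\section{Characterization of joint adelic images}\label{S:group}

This section gives a criterion for $G_{E_1,\dots,E_k}$ to contain $S^k$. We pass to $\Qab$ and argue with commutator subgroups and common quotients, as is done for a single curve by Jones \cite{JonesGL2} and by Mayle and Rakvi \cite[\S2]{MR}.

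The letters $\ell$ and $p$ always denote primes. For $E\in\cE$ with coefficients $A$ and $B$, put
\[ \delta_E\coloneqq4A^3+27B^2,\qquad s(E)\coloneqq\prod_{p\geq5,\ v_p(\delta_E)=1}p. \]
Thus $\Delta_E=-16\delta_E$ and $j(E)=6912A^3/\delta_E$. If $p\geq5$ divides both $A$ and $\delta_E$, then $p^2\mid\delta_E$. Hence $s(E)$ is prime to $6A$, and $E$ has multiplicative reduction at each prime dividing $s(E)$.

\subsection{Reduction to prime level}
We have $S=\prod_\ell S_\ell$, where $S_\ell$ is the commutator subgroup of $\SL_2(\Z_\ell)$. The quotient $\SL_2(\Z_\ell)/S_\ell$ is cyclic of order $4$ for $\ell=2$, of order $3$ for $\ell=3$, and trivial otherwise \cite[Appendix A]{Zywina}. Let $N_\ell$ be the image of $S_\ell$ in $\PGL_2(\F_\ell)$. Then $N_2$ has order $3$, the group $N_3$ is a Klein four-group, and $N_\ell=\PSL_2(\F_\ell)$ for $\ell\geq5$. In each case $N_\ell$ is a minimal normal subgroup of $\PGL_2(\F_\ell)$.

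\begin{lemma}\label{L:simple}
The group $S_\ell$ has no quotient of order $\ell$. A closed normal subgroup $M\subseteq S$ that surjects onto every $N_\ell$ is equal to $S$.
\end{lemma}

\begin{proof}
Let $S_\ell/O$ be the maximal pro-$\ell$ quotient of $S_\ell$. Then $\SL_2(\Z_\ell)/O$ is a pro-$\ell$ group with cyclic abelianization. It is therefore cyclic, so $O=S_\ell$.

If $M\neq S$, there is a surjection $f$ from $S$ onto a finite simple group $Q$ with $f(M)=1$. Each $f(S_\ell)$ is trivial or equal to $Q$. Suppose that $f(S_\ell)=Q$. By the first assertion, $f$ kills the kernel of reduction modulo $\ell$ in $S_\ell$, which is a normal pro-$\ell$ subgroup. The reduction of $S_\ell$ is $\Z/3\Z$ for $\ell=2$, the quaternion group for $\ell=3$, and $\SL_2(\F_\ell)$ otherwise. So $Q$ is $\Z/3\Z$, $\Z/2\Z$ or $\PSL_2(\F_\ell)$ respectively, and $f|_{S_\ell}$ factors through $N_\ell$. In particular $Q$ determines $\ell$. Thus $f$ factors through a single $N_\ell$, and $M$ does not surject onto it.
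\end{proof}

Next we identify the field cut out by $S$. Put $R_E\coloneqq\Qab(\Delta_E^{1/12})$.

\begin{lemma}\label{L:kummer}
For $a_1,\dots,a_k\in\Q^\times$, the degree of $\Qab(a_1^{1/12},\dots,a_k^{1/12})$ over $\Qab$ is the order of the subgroup of $\Q^\times/\Q^{\times6}$ generated by $|a_1|,\dots,|a_k|$.
\end{lemma}

\begin{proof}
By Kummer theory, we must show that $a\in\Q^\times$ is a twelfth power in $\Qab$ exactly when $|a|\in\Q^{\times6}$. The condition is sufficient because $\Qab$ contains all roots of unity and all square roots of rational numbers. Conversely, suppose that the positive twelfth root $\alpha$ of $|a|$ lies in $\Qab$. Then $\Q(\alpha)$ is real and Galois, so every conjugate of $\alpha$ is $\pm\alpha$. Hence $\alpha^2\in\Q$.
\end{proof}

\begin{lemma}\label{L:fixed}
Let $E\in\cE$ be a Serre curve with $s(E)>1$. Then $G_E$ surjects onto $\GL_2(\F_\ell)$ for every $\ell$. Moreover $R_E\subseteq K_E$ and $\Gal(K_E/R_E)=S$.
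\end{lemma}

\begin{proof}
By the Weil pairing and the Kronecker--Weber theorem, $\det G_E=\Zhat^\times$ and $\Gal(K_E/\Qab)=G_E\cap\SL_2(\Zhat)$; compare \cite[Lemma 2.3]{MR}. The latter group has index $2$ in $\SL_2(\Zhat)$, so it contains $S$ with index $6$. It also contains $\SL_2(\Z_\ell)$ for odd $\ell$, which gives surjectivity for these primes. The image modulo $2$ contains $N_2$, and it is larger because $\Delta_E$ is not a square.

It is classical that $\Delta_E^{1/3}\in\Q(E[3])$ and $\Delta_E^{1/4}\in\Q(E[4])$; see \cite[\S5.3]{Serre} and \cite[\S3]{MR}. So $S$ acts on these radicals through characters $S_3\to\mu_3$ and $S_2\to\mu_4$. Both are trivial by Lemma \ref{L:simple}. Thus $S$ fixes $R_E$, and $[R_E:\Qab]=6$ by Lemma \ref{L:kummer}.
\end{proof}

\subsection{The group-theoretic criterion}
Since $S$ is not perfect, independence in pairs does not formally imply joint independence. We therefore keep track of the Galois action on chief factors.

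A \emph{chief factor} of a Galois extension $L/\Q$ is a group $\Gal(L_2/L_1)$, where $L_1\subsetneq L_2$ are finite Galois subextensions of $L/\Q$ with no Galois subextension strictly between them. The group $\Gal(\Qbar/\Q)$ acts on it by conjugation. We call the fixed field of the kernel of this action its \emph{action field}.

Restriction identifies $\Gal(LL'/L)$ equivariantly with a normal subgroup of $\Gal(L'/\Q)$. By the Jordan--H\"older theorem for groups with operators, every chief factor of $LL'$ is therefore equivariantly isomorphic to a chief factor of $L$ or of $L'$.

Let $P_\ell(E)$ be the field cut out by the projective representation of $E$ modulo $\ell$.

\begin{lemma}\label{L:chief}
Let $E\in\cE$ be a Serre curve with $s(E)>1$. Every chief factor of $R_E$ has prime order and action field contained in $\Q(\sqrt{-3})$. A chief factor $C$ of $K_E$ satisfies the following.
\begin{enumerate}
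\item If $C$ is nonabelian, then $C\cong N_\ell$ for some $\ell\geq5$, with action field $P_\ell(E)$.
\item If $\#C=3$, then its action field is $\Q$, $\Q(\sqrt{-3})$ or $\Q(\sqrt{\Delta_E})$.
\item If $\#C=4$, then its action field is $\Q(\sqrt{-3},\Delta_E^{1/3})$ or $\Q(E[2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on $\Gal(\Qab/\Q)$ is trivial, and $\Gal(R_E/\Qab)$ embeds equivariantly in $\mu_{12}$. This proves the claim about $R_E$. The remaining chief factors of $K_E$ come from the groups $S_\ell$. Each $S_\ell$ has an invariant filtration whose quotients are $N_\ell$, the group $\{\pm1\}$ when $\ell$ is odd, and submodules of $\mathfrak{sl}_2(\F_\ell)$. The action field of $N_\ell$ is $\Q(\sqrt{\Delta_E})$ for $\ell=2$, is $\Q(\sqrt{-3},\Delta_E^{1/3})$ for $\ell=3$, and is $P_\ell(E)$ otherwise. For odd $\ell$, the $\GL_2(\F_\ell)$-module $\mathfrak{sl}_2(\F_\ell)$ is irreducible of order $\ell^3$. Finally, $\GL_2(\F_2)$ acts faithfully on any irreducible module of order $4$.
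\end{proof}

\begin{proposition}\label{P:criterion}
Let $E_1,\dots,E_k\in\cE$ be Serre curves with $s(E_i)>1$, and write $\Delta_i=\Delta_{E_i}$. Suppose that no two of them are linked at a prime $\ell\geq5$, that the fields $\Q(\sqrt{\Delta_i})$ are distinct, and that the fields $\Q(\sqrt{-3},\Delta_i^{1/3})$ are distinct. Then
\[ \Gal(K_{E_1}\cdots K_{E_k}/R_{E_1}\cdots R_{E_k})=S^k. \]
\end{proposition}

\begin{proof}
The group is contained in $S^k$ by Lemma \ref{L:fixed}. Fix $i$, and let $F$ be the compositum of $R_{E_i}$ and all $K_{E_h}$ with $h\neq i$. It suffices to show that $M\coloneqq\rho_{E_i}(\Gal(\Qbar/F))$ equals $S$.

The group $M$ is normal in $G_{E_i}$ and contained in $S$. Its image in $\PGL_2(\F_\ell)$ is therefore $N_\ell$ or trivial. If $M\neq S$, then by Lemma \ref{L:simple} the image is trivial for some $\ell$, which means that $P_\ell(E_i)\subseteq F$. The chief factor $N_\ell$ of $P_\ell(E_i)$ then occurs, with the same action field, in $R_{E_i}$ or in some $K_{E_h}$ with $h\neq i$. We rule this out with Lemma \ref{L:chief}. Note that each of the $k$ fields $\Q(\sqrt{\Delta_h})$ is ramified at a prime $p\geq5$.

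If $\ell=2$, then $\Q(\sqrt{\Delta_i})$ is $\Q$, $\Q(\sqrt{-3})$ or $\Q(\sqrt{\Delta_h})$, and each is impossible. If $\ell=3$, then $\Q(\sqrt{-3},\Delta_i^{1/3})$ is $\Q(\sqrt{-3},\Delta_h^{1/3})$ or $\Q(E_h[2])$. The first is excluded by hypothesis, and the second by comparing quadratic subfields.

If $\ell\geq5$, then $P_\ell(E_i)=P_\ell(E_h)$. Every automorphism of $\PGL_2(\F_\ell)$ is inner, so $E_h[\ell]\cong E_i[\ell]\otimes\chi$ for a character $\chi$. Taking determinants gives $\chi^2=1$. The two curves are then linked at $\ell$, a contradiction.
\end{proof}

\subsection{The adelic index}

\begin{corollary}\label{C:index}
Under the hypotheses of Proposition \ref{P:criterion}, we have $[D_k:G_{E_1,\dots,E_k}]=12^k/(2^{r_2}3^{r_3})$, with $r_2$ and $r_3$ as in Theorem \ref{T:main}.
\end{corollary}

\begin{proof}
The common determinant is surjective, so the index equals that of $\Gal(K_{E_1}\cdots K_{E_k}/\Qab)$ in $\SL_2(\Zhat)^k$. This Galois group contains $S^k$ with index $[R_{E_1}\cdots R_{E_k}:\Qab]$, which is $2^{r_2}3^{r_3}$ by Lemma \ref{L:kummer}.
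\end{proof}

\section{Counting entangled curves}\label{S:count}

We now show that few curves need to be discarded for Proposition \ref{P:criterion} to apply. Write $X=T^6$ with $T\geq2$. A curve in $\cE(X)$ has $|A|\le T^2$, $B\le T^3$ and $|\delta_E|\le31T^6$. The value of $\eps$ may change from line to line, and implied constants may depend on it.

We use the divisor bound freely, along with two standard companions to it. In both, all integers are restricted to size $T^{O(1)}$.
\begin{enumerate}
\item[(D1)] Given $m\neq0$, there are $O(T^\eps)$ integers all of whose prime factors divide $m$.
\item[(D2)] Given nonzero $a,b,m$, the equation $ax^2+by^2=m$ has $O(T^\eps)$ solutions.
\end{enumerate}
We also need the following published results.

\begin{theorem}\label{T:inputs}\leavevmode
\begin{enumerate}
\item\label{I:jones} At most $O(T^{4+\eps})$ curves in $\cE(T^6)$ fail to be Serre curves.
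\item\label{I:mw} There are absolute constants $c_0$ and $\gamma$ with the following property. If $E,E'\in\cE(T^6)$ have no complex multiplication and are not isogenous over $\Qbar$, and if $\ell>c_0(\log T)^\gamma$, then $G_{E,E'}$ and $D_2$ have the same reduction modulo $\ell$.
\item\label{I:ccdn} An integral projective plane curve of degree $d$ over $\Q$ has $O(d^4Y^{2/d})$ rational points of height at most $Y$, with an absolute implied constant.
\item\label{I:hit} Let $\Psi\in\Z[b,V]$ be irreducible, of bounded degree, of degree at least $2$ in $V$, and with coefficients of size $T^{O(1)}$. Then $\Psi(B,V)$ has a rational root for $O(T^{3/2+\eps})$ positive integers $B\le T^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \eqref{I:jones} is the quantitative form of Jones's theorem \cite[Theorem 4]{JonesSerre}; see also \cite{JonesAverages}. Part \eqref{I:mw} is due to Masser and W\"ustholz \cite[Proposition 1]{MW}, and part \eqref{I:ccdn} to Castryck, Cluckers, Dittmann and Nguyen \cite[Theorem 2]{CCDN}. Part \eqref{I:hit} follows from Walkowiak's effective Hilbert irreducibility theorem \cite{Walkowiak}, whose bound is polynomial in the logarithm of the height of $\Psi$.
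\end{proof}

\subsection{Discriminants}
Our first lemma says that $s(E)$ is rarely small.

\begin{lemma}\label{L:tail}
If $Y\geq T^4$, then $O(T^{2+\eps}Y^{1/2})$ curves $E\in\cE(T^6)$ have $s(E)\le Y$.
\end{lemma}

\begin{proof}
We fix $A$ and show that there are $O(T^\eps Y^{1/2})$ values of $B$. Write $|\delta_E|=w\,s(E)\,t$, where $w$ is composed of primes dividing $6A$, and $t$ is powerful and prime to $6A$. By (D1) we may also fix $w$. Write $t=a^2b^3$.

If $ab>T^2$, then $\delta_E=dy^2$ with $y=ab$ and $0<|d|\le31T^2$. For each $d$, the equation $27B^2-dy^2=-4A^3$ has $O(T^\eps)$ solutions by (D2). This case gives $O(T^{2+\eps})$ values of $B$.

Now fix $a$ and $b$ with $ab\le T^2$, and put $x=9B$, so that $x^2+12A^3=3\delta_E$. Since $|\delta_E|\le wtY$, the positive integer $x$ lies in an interval of length $O((wtY)^{1/2})$. Any two admissible values satisfy $x^2\equiv x_0^2\pmod{wt}$. Hence $x\equiv\pm x_0$ modulo $p^e$ when $p^e\,\|\,t$, and modulo $p^{\lceil e/2\rceil}$ when $p^e\,\|\,w$. So $x$ lies in $O(T^\eps)$ residue classes to a modulus of size at least $w^{1/2}t$. The total is
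\[ \ll T^\eps\sum_{ab\le T^2}\Bigl(\frac{Y^{1/2}}{ab^{3/2}}+1\Bigr)\ll T^\eps Y^{1/2}.\qedhere \]
\end{proof}

The next observation is the one used by Soundararajan \cite{Sound} to count repeated quadratic fields.

\begin{lemma}\label{L:ratio}
Fix integers $A,A'$ and a rational number $r$. There are $O(T^\eps)$ pairs of distinct curves $E,E'\in\cE(T^6)$ with these first coefficients and with $\delta_{E'}=r\delta_E$.
\end{lemma}

\begin{proof}
If such a pair exists, then $r$ is nonzero and has height $O(T^6)$. We have $27(B'^2-rB^2)=4(rA^3-A'^3)$. The right side is nonzero because $j(E)\neq j(E')$. Clear denominators and apply (D2).
\end{proof}

\subsection{A determinant of torsion points}\label{SS:det}
A number field of large discriminant cannot have a basis of small algebraic integers. Bhargava, Shankar and Wang \cite{BSW} use a related lattice argument to show that most monic polynomials define distinct fields. We apply the principle to the common division field of two linked curves.

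Fix a prime $\ell$, and put
\[ G\coloneqq\SL_2(\F_\ell)/\{\pm1\},\qquad n\coloneqq\#G,\qquad c\coloneqq n/\ell. \]
Let $E$ and $E'$ be complex elliptic curves in short Weierstrass form, with bases $\varphi\colon\F_\ell^2\to E[\ell]$ and $\varphi'\colon\F_\ell^2\to E'[\ell]$. For nonzero $u\in\F_\ell^2$, define functions on $G$ by
\[ x_u(g)\coloneqq x(\varphi(gu)),\qquad x'_u(g)\coloneqq x(\varphi'(gu)). \]
A \emph{selection} $\Sigma$ is a list consisting of the constant function $1$, of $2c-2$ of the symbols $x_u,x'_u$, and of $n-2c+1$ of the products $x_ux'_{u'}$. It defines an $n\times n$ matrix with rows indexed by $G$, whose determinant we call $D_\Sigma(\varphi,\varphi')$. The degrees of its columns in the $x$-coordinates sum to
\begin{equation}\label{E:degree}
(2c-2)+2(n-2c+1)=2(n-c).
\end{equation}

\begin{lemma}\label{L:nonvanishing}
There are a selection $\Sigma$ and a nonzero polynomial $F_\ell\in\Z[U,V]$ of degree at most $4\ell^{11}$ with the following property. If $j(E),j(E')\in\Q$ and $F_\ell(j(E),j(E'))\neq0$, then $D_\Sigma(\varphi,\varphi')\neq0$ for all $\varphi$ and $\varphi'$.
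\end{lemma}

\begin{proof}
Take $E=\C/(\Z\tau+\Z)$ and $E'=\C/(\Z\tau'+\Z)$, with $x=\wp$. Let $e_1,e_2$ be the standard basis of $\F_\ell^2$. Suppose first that
\begin{equation}\label{E:bases}
\varphi(e_1)=1/\ell\quad\text{and}\quad\varphi'(e_2)=1/\ell.
\end{equation}
As $\operatorname{Im}\tau\to\infty$, the $q$-expansion of $\wp$ gives $x_u(g)\to-\pi^2/3+f(gu)$. Here $f(be_1)=\pi^2/\sin^2(\pi b/\ell)$ for $b\neq0$, and $f$ vanishes off the line $\F_\ell e_1$. For every even Dirichlet character $\chi$ modulo $\ell$,
\[ \sum_{b\in\F_\ell^\times}\chi(b)f(be_1)=\ell^2\sum_{m\neq0}\frac{\chi(m)}{m^2}=2\ell^2L(2,\chi)\neq0. \]
By Fourier inversion on $\F_\ell^\times/\{\pm1\}$, the constant $1$ and the limits of the $x_u$ span the same space as the indicator functions of the sets $\{g:gu=\pm e_1\}$. These sets are the $c$ cosets $G^+g$, where $G^+$ is the upper unipotent subgroup. In the same way, $1$ and the limits of the $x'_u$ span the functions that are constant on the cosets $G^-g$ of the lower unipotent subgroup.

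The subgroups $G^+$ and $G^-$ generate $G$. So the two spaces meet in the constants, and their sum has dimension $2c-1$. Also $G^+g\cap G^-g=\{g\}$, so products of elements of the two spaces span all functions on $G$. We may therefore choose $\Sigma$ so that the limits of its columns form a basis of $\C^G$. With this choice, $D_\Sigma(\varphi,\varphi')$ is a nonzero function of $(\tau,\tau')$ whenever \eqref{E:bases} holds. Every pair of bases is equivalent under $\SL_2(\Z)\times\SL_2(\Z)$ to a pair satisfying \eqref{E:bases}, so the function is nonzero for every pair.

Let $\Theta(\tau,\tau')$ be the product of $D_\Sigma(\varphi,\varphi')$ over all pairs of bases. There are at most $\ell^8$ factors, each of weight at most $2n\le2\ell^3$ in each variable. Thus $\Theta$ is a nonzero holomorphic modular form of level one in each variable, of weights $k,k'\le2\ell^{11}$. It follows that
\[ \Theta(\tau,\tau')^{12}\Delta(\tau)^{-k}\Delta(\tau')^{-k'} \]
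is a nonzero complex polynomial in $j(\tau)$ and $j(\tau')$ of degree at most $k+k'$. Write it as a combination of nonzero integer polynomials, with coefficients that are linearly independent over $\Q$. Any one of these polynomials serves as $F_\ell$.
\end{proof}

\begin{proposition}\label{P:gap}
If $E,E'\in\cE(T^6)$ are linked at $\ell$ and $F_\ell(j(E),j(E'))\neq0$, then
\[ s(E)\ll\ell^{19}T^4, \]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $\psi\colon E[\ell]\to E'[\ell]$ be an isomorphism that commutes with the Galois action up to sign. Choose any $\varphi$ and put $\varphi'=\psi\varphi$. Form the matrix of $\Sigma$ with every $x$-coordinate multiplied by $\ell$, and let $D\neq0$ be its determinant. The entries lie in $L\coloneqq\Q(E[\ell])$. They are algebraic integers, because the $x$-coordinates are roots of an integer polynomial with leading coefficient dividing $\ell$.

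We first bound the size of $D$. Let $\lambda$ be the length of a shortest nonzero vector in the period lattice $\Lambda$ of $E$. The Eisenstein series of weights $4$ and $6$ have no common zero, even at the cusp, so $\lambda^{-2}\ll\max(|A|^{1/2},B^{1/3})\le T$. The $q$-expansion on the standard fundamental domain gives $\wp(z)\ll\lambda^{-2}+\operatorname{dist}(z,\Lambda)^{-2}$. A nonzero $\ell$-torsion point is at distance at least $\lambda/\ell$ from $\Lambda$, so its $x$-coordinate is $O(\ell^2T)$. The same holds for $E'$. By \eqref{E:degree} and Hadamard's inequality, every conjugate of $D$ has absolute value at most
\begin{equation}\label{E:hadamard}
n^{n/2}(C\ell^3T)^{2(n-c)},
\end{equation}
where $C$ is absolute.

We next show that $D$ is highly divisible. Let $s_1$ be the part of $s(E)$ prime to $\ell$. Let $p\mid s_1$, and let $\mathfrak P$ be a prime of $L$ above $p$, with normalized valuation $v$ and uniformizer $\varpi$. By the theory of the Tate curve, the inertia group at $\mathfrak P$ has order $\ell$ and is generated by an element $\sigma$ acting on $E[\ell]$ as a transvection. Hence $v(p)=\ell$, and $\sigma\varpi/\varpi\equiv\xi\pmod{\mathfrak P}$ for a primitive $\ell$th root of unity $\xi\in L$, which is fixed by $\sigma$.

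If $g_\sigma\in G$ represents $\sigma$ in the basis $\varphi$, then $\sigma$ sends row $g$ of our matrix to row $g_\sigma g$. The rows thus fall into $c$ orbits of length $\ell$. Replace the orbit of a row $\mathbf r$ by the rows
\[ \mathbf r_i=\sum_{a=0}^{\ell-1}\xi^{-ai}\sigma^a\mathbf r,\qquad 0\le i<\ell. \]
As $p\neq\ell$, this multiplies $D$ by a $\mathfrak P$-adic unit. A nonzero entry $y$ of $\mathbf r_i$ satisfies $\sigma y/y=\xi^i$, while also $\sigma y/y\equiv\xi^{v(y)}\pmod{\mathfrak P}$. Thus $v(y)\equiv i\pmod\ell$, and so $v(y)\geq i$. Summing over the rows gives
\[ v(D)\geq c\,\frac{\ell(\ell-1)}2=\frac{n-c}{2}\,v(p). \]

Therefore $D^2/s_1^{n-c}$ is a nonzero algebraic integer, and one of its conjugates has absolute value at least $1$. Comparing with \eqref{E:hadamard}, we get
\[ s_1\le n^{n/(n-c)}(C\ell^3T)^4. \]
The result follows from $n\le\ell^3$, $n/(n-c)\le2$ and $s(E)\le\ell s_1$.
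\end{proof}

\subsection{Pairs on a plane curve}
It remains to count the pairs at which $F_\ell$ vanishes. Since $\ell$ varies, the bound must be uniform in the polynomial.

\begin{lemma}\label{L:curve}
Let $\Phi\in\Z[U,V]$ be irreducible of degree $d\geq1$. The number of $E\in\cE(T^6)$ for which some $E'\neq E$ in $\cE(T^6)$ satisfies
\[ \Phi(j(E),j(E'))=0\quad\text{and}\quad\gcd(s(E),s(E'))\geq T \]
is $O(d^4T^{4+\eps})$, with an implied constant independent of $\Phi$.
\end{lemma}

\begin{proof}
Write $j=j(E)$ and $j'=j(E')$. The point $(j:j':1)$ has height $O(T^{12})$, so Theorem \ref{T:inputs}\eqref{I:ccdn} settles the case $d\geq6$. Let $d\le5$. We may assume that there are more than $d^2$ such points. By B\'ezout's theorem they determine $\Phi$ up to a scalar, and by Cramer's rule its coefficients have size $T^{O(1)}$.

We record one estimate for repeated use. If $m\neq0$ has size $T^{O(1)}$, then
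\begin{equation}\label{E:gcd}
\#\{E\in\cE(T^6):\gcd(s(E),m)\geq T\}\ll T^{4+\eps}.
\end{equation}
Indeed, there are $O(T^\eps)$ choices for the gcd $s_0$ and $O(T^2)$ choices for $A$, after which $B$ lies in $O(T^\eps)$ classes modulo $s_0$.

If $\Phi$ involves only $U$, then it determines $E$. If it involves only $V$, then it determines $E'$, and we apply \eqref{E:gcd} with $m=\delta_{E'}$. So assume that $\Phi$ involves both variables.

Suppose that $\Phi$ has degree at least $2$ in one variable. We will bound the number of pairs $(E,E')$, so by symmetry we may take this variable to be $V$. Each $E$ has at most five partners, and it is enough to count the $E$ for which $\Phi(j,V)$ has a rational root. Fix $A$ and substitute $U=6912A^3/(4A^3+27b^2)$, with $b$ an indeterminate. Then
\[ \Q(b)=\Q\Bigl(U,\sqrt{3A(1728-U)/U}\Bigr). \]
Since $\Phi$ is irreducible over $\Q(U)$, it has a root in $\Q(b)$ only if this quadratic extension is its splitting field. That confines $A$ to one square class, which accounts for $O(T)$ values of $A$ and $O(T^4)$ curves. For every other $A$, clear denominators and factor the resulting polynomial in $\Z[b,V]$. Each factor involving $V$ has degree at least $2$ in $V$, and the other factors vanish at $O(1)$ values of $b$. By Theorem \ref{T:inputs}\eqref{I:hit}, there are $O(T^{3/2+\eps})$ values of $B$, and so $O(T^{7/2+\eps})$ further curves.

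Finally, suppose that $\Phi=a_3UV+a_2U+a_1V+a_0$. At a prime $p$ dividing $\gcd(s(E),s(E'))$ we have $v_p(j)=v_p(j')=-1$, which forces $p\mid a_3$. If $a_3\neq0$, we apply \eqref{E:gcd} with $m=a_3$. If $a_3=0$, then $a_1a_2\neq0$. Fix $A$ and $A'$, in $O(T^4)$ ways. For $p\nmid6AA'a_1a_2$ we have $v_p(j)=-v_p(\delta_E)$ and $v_p(j')=-v_p(\delta_{E'})$, and these are equal because $a_2j+a_1j'\in\Z$. By (D1), there are $O(T^\eps)$ possible ratios $\delta_{E'}/\delta_E$. Lemma \ref{L:ratio} finishes the proof.
\end{proof}

\subsection{The exceptional sets}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:linked}]
Fix $\eta>0$ and let $T$ be large in terms of $\eta$. By Theorem \ref{T:inputs}\eqref{I:jones} and Lemma \ref{L:tail}, all but $O(T^{4+\eta})$ members of $\cE(T^6)$ are Serre curves with $s(E)>T^{4+\eta}$. Let $E$ be such a curve, and suppose that it is linked at $\ell$ to some $E'\neq E$ in $\cE(T^6)$.

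The curve $E$ has no complex multiplication. If it were isogenous to $E'$ over $\Qbar$, the kernel of an isogeny of least degree would be a nontrivial Galois-stable cyclic subgroup, contrary to Lemma \ref{L:fixed}. If $\ell\geq5$, then the image of Galois on $E'[\ell]$ is not solvable, so $E'$ has no complex multiplication either. Theorem \ref{T:inputs}\eqref{I:mw} now gives $\ell\ll(\log T)^\gamma$. By Proposition \ref{P:gap}, we must have $F_\ell(j(E),j(E'))=0$.

At each prime $p\neq\ell$ dividing $s(E)$, inertia acts on $E[\ell]$ through a nontrivial transvection. It therefore acts nontrivially on $E'[\ell]$, and so $p\mid\delta_{E'}$. Those $p$ with $p^2\mid\delta_{E'}$ have product at most $|\delta_{E'}|^{1/2}\le6T^3$. Hence
\[ \gcd(s(E),s(E'))\geq\frac{s(E)}{6\ell T^3}\geq T. \]
Apply Lemma \ref{L:curve} to each nonconstant irreducible factor of each $F_\ell$ with $\ell\ll(\log T)^\gamma$. The number of these factors and their degrees are bounded by powers of $\log T$. We conclude that $N(T^6)\ll T^{4+\eta}$.
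\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\cG$ consist of the curves $E\in\cE$ satisfying the following conditions.
\begin{enumerate}
\item[(a)] $E$ is a Serre curve.
\item[(b)] $s(E)>H(E)^{8/9}$.
\item[(c)] $E$ is not linked at any prime to another member of $\cE(H(E))$.
\item[(d)] For every other $E'\in\cE(H(E))$ satisfying (b), the number $|\Delta_E\Delta_{E'}|$ is not a square, and neither $\Delta_E/\Delta_{E'}$ nor $\Delta_E\Delta_{E'}$ is a cube.
\end{enumerate}
Given two members of $\cG$, we can apply (c) and (d) to one whose height is at least that of the other. Together with (a) and (b), this shows that any distinct members of $\cG$ satisfy the hypotheses of Proposition \ref{P:criterion}. Parts (1) and (2) follow from that proposition and Corollary \ref{C:index}. For $k\le2$, conditions (b) and (d) give $r_2=r_3=k$, which proves (3).

We now count the curves in $\cE(T^6)\setminus\cG$. By Theorem \ref{T:inputs}\eqref{I:jones} and the upper bound just proved, $O(T^{4+\eps})$ curves fail (a) or (c). By Lemma \ref{L:tail} with $Y=T^{16/3}$, there are $O(T^{14/3+\eps})$ curves that fail (b).

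Suppose that $E$ satisfies (b) but fails (d) on account of $E'$. Put $t=|\delta_E|/s(E)$ and $t'=|\delta_{E'}|/s(E')$. Both are at most $31H(E)^{1/9}\le31T^{2/3}$. If $\Delta_E\Delta_{E'}$ is a cube, then $s(E)^2\mid t'$, which bounds $H(E)$ absolutely.

In the other two cases, consider a prime $p\nmid6tt'$. The valuations $v_p(\delta_E)$ and $v_p(\delta_{E'})$ lie in $\{0,1\}$ and are congruent modulo $2$ or $3$, so they are equal. By (D1), the pair $(t,t')$ leaves $O(T^\eps)$ choices for $\delta_{E'}/\delta_E$. Each of $t$ and $t'$ is a powerful number times a divisor of $6$, so there are $O(T^{2/3})$ such pairs. Summing Lemma \ref{L:ratio} over these ratios and over $A$ and $A'$ gives $O(T^{14/3+\eps})$ curves. Since $T^{14/3}=X^{7/9}$, the theorem follows.
\end{proof}

\section{An application}\label{S:app}

Because Theorem \ref{T:main} is uniform in $k$, it can be applied to all members of $\cG$ up to a given height. This yields an asymptotic formula for the degree of a compositum of division fields.

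\begin{corollary}
Let $m>1$ be prime to $6$, and let $L_m(X)$ be the compositum of the fields $\Q(E[m])$ for $E\in\cE(X)$. Then
\[ \log[L_m(X):\Q]=\frac{2\log\#\SL_2(\Z/m\Z)}{\zeta(5)}\,X^{5/6}+O_{m,\eps}(X^{7/9+\eps}). \]
\end{corollary}

\begin{proof}
Put $h=\#\SL_2(\Z/m\Z)$. The Weil pairing shows that the degree is at most $m\,h^{\#\cE(X)}$. Since $S$ surjects onto $\SL_2(\Z/m\Z)$, Theorem \ref{T:main} shows that it is at least $h^{\#(\cG\cap\cE(X))}$. Now use \eqref{E:count}.
\end{proof}

\section{Examples of entanglement}\label{S:examples}

We finish with two sources of entangled curves. The first shows that the exponent $2/3$ is sharp.

\subsection{Pairs with the same cubic field}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:linked}]
For a cubic field $K$, consider the rank two lattice
\[ \{3\alpha-\operatorname{Tr}\alpha:\alpha\in\mathcal O_K\} \]
in the Minkowski embedding. It consists of integers of trace zero, and its covolume is a constant multiple of $|\operatorname{disc}K|^{1/2}$. There are $\gg Y$ non-Galois cubic fields with $|\operatorname{disc}K|\le Y$ \cite{DH}. The shapes of their lattices are equidistributed, by a theorem of Terr; see \cite[Theorem 1]{BH}. Hence for $\gg Y$ of these fields the shape lies in a fixed compact set, and the lattice has a basis $\theta,\theta'$ of vectors of length $O(Y^{1/4})$.

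For $0\le i\le18$, let $f_i$ be the minimal polynomial of $\theta+i\theta'$. The curve $y^2=f_i(x)$ is an integral short Weierstrass model of height $O(Y^{3/2})$, and its $2$-torsion module depends only on $K$. Its $j$-invariant is a rational function of $i$ of degree at most $6$. This function is nonconstant, because $\theta$ and $\theta'$ span the trace zero plane in $K\otimes\C\cong\C^3$. So two of the nineteen curves have distinct $j$-invariants outside $\{0,1728\}$.

Passing to their twists in $\cE$ preserves the $2$-torsion and does not increase the height. Non-isomorphic fields give disjoint pairs. It remains to take $Y$ to be a small multiple of $X^{2/3}$.
\end{proof}

\subsection{Quadruples with dependent discriminants}

\begin{proof}[Proof of Theorem \ref{T:four}]
Replacing $\mathcal S$ by $\mathcal S\cap\cG$ does not change its upper density, so assume that $\mathcal S\subseteq\cG$. We may also assume that $\mathcal S$ is infinite. By Theorem \ref{T:main}(2), the numbers $|\Delta_E|$ attached to any four distinct members of $\mathcal S$ are then independent modulo squares.

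Fix a small $\eta>0$, and let $\mathcal P$ be the set of primes in $(T^{1+\eta},T^{3/2-\eta}]$. We first show that many discriminants have a factor in $\mathcal P$. Let $q$ be a prime in $\mathcal P$ or a product of two distinct such primes. For given $A$, the congruence $4A^3+27B^2\equiv0\pmod q$ has $\prod_{p\mid q}\bigl(1+\bigl(\frac{-3A}{p}\bigr)\bigr)$ solutions modulo $q$. By the P\'olya--Vinogradov inequality, for $W\geq1$ the number of solutions with $0<|A|\le W^2$ and $0<B\le W^3$ is
\[ \frac{2W^5}{q}+O(W^3q^{-1/2}\log q+W^2). \]
Every positive integer $d\le T$ is prime to $q$. M\"obius inversion with $W=T/d$ therefore gives
\[ \#\{E\in\cE(T^6):q\mid\delta_E\}=\frac{2T^5}{\zeta(5)q}+O(T^3q^{-1/2}\log q+T^2)=(1+o(1))\frac{\#\cE(T^6)}{q}, \]
uniformly in $q\le T^{3-2\eta}$. Put $\kappa=\log\frac{3/2-\eta}{1+\eta}$, so that $\sum_{p\in\mathcal P}1/p\to\kappa$. By the Bonferroni inequality, the proportion of $E\in\cE(T^6)$ for which $\delta_E$ has a factor in $\mathcal P$ is at least $\kappa-\kappa^2/2-o(1)$.

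We claim that only $o(T^5)$ of these curves lie in $\mathcal S$. Fix $P\in[T^{1+\eta},T^{3/2}]$. For each $E\in\mathcal S\cap\cE(T^6)$ such that $\delta_E$ has a prime factor in $(P,2P]$, choose one such factor $p$ and write $|\delta_E|=pb$. Regard $E$ as an edge joining $p$ to $b$ in a bipartite graph, whose parts have $n_1\le2P$ and $n_2\le31T^6/P$ vertices.

A repeated edge would give two curves with the same $|\Delta_E|$. A cycle of length four would give four curves with $|\Delta_{E_1}\Delta_{E_3}|=|\Delta_{E_2}\Delta_{E_4}|$. Neither can occur. By the K\H{o}v\'ari--S\'os--Tur\'an bound \cite{KST}, the number of edges is at most
\[ n_2+n_1n_2^{1/2}\ll T^6/P+T^3P^{1/2}\ll T^{5-\eta}. \]
Summing over $O(\log T)$ dyadic values of $P$ proves the claim.

Thus $\mathcal S$ has upper density at most $1-\kappa+\kappa^2/2$. As $\eta\to0$ we have $\kappa\to\log(3/2)$, and this bound tends to $0.6767\ldots<0.68$.
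\end{proof}

\end{document}
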